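# A short proof that oblivious algorithms beat the sketching ratio for Max-kAND

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singer proved that for every $k\ge2$, an oblivious algorithm with three bias classes approximates Max-$k$AND strictly better than the optimal sketching ratio. We prove a slightly stronger statement in about a page, using Bernoulli's inequality and one double count. The proof uses no linear programming and treats all $k$ at once. We also give a separate AM–GM argument that determines the exact ratio of proportional rounding. That ratio is within a factor $1-O(1/k^2)$ of the best possible for oblivious algorithms.

## 1. Introduction

### Definitions

An instance of Max-$k$AND is a finite set of clauses $C$, each a conjunction of $k$ literals on distinct variables. The clauses have weights $w_C>0$ summing to $1$. Let $\mathrm{OPT}$ be the largest weight satisfied by an assignment. For a literal $\ell$ with negation $\bar\ell$, let $w(\ell)$ be the total weight of the clauses containing $\ell$. Ignoring variables that never occur, put
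$$\operatorname{bias}(\ell)=\frac{w(\ell)-w(\bar\ell)}{w(\ell)+w(\bar\ell)}.$$

An *oblivious algorithm* is given by a function $f:[-1,1]\to[0,1]$ with $f(-x)=1-f(x)$. It sets the variables independently, making each literal $\ell$ true with probability $f(\operatorname{bias}(\ell))$. Let $\mathrm{ALG}$ be the expected satisfied weight. The algorithm's *ratio* is the infimum of $\mathrm{ALG}/\mathrm{OPT}$ over all instances.

Singer [5] works with step functions. A *bias partition* $0\le t_0<\dots<t_L=1$ and a *rounding vector* $(p_1,\dots,p_L)$ specify $f=\frac12$ on $[-t_0,t_0]$ and $f=p_i$ on $(t_{i-1},t_i]$.

Fix $k\ge2$, and put
$$m=\lfloor k/2\rfloor,\qquad p_*=\frac{m+1}{2m+1},\qquad q_*=1-p_*=\frac m{2m+1},$$
$$\alpha_*=2^{1-k}\Big(1-\frac1{(2m+1)^2}\Big)^m=\frac km\,p_*^{\,m}q_*^{\,k-m}.$$
Both expressions for $\alpha_*$ equal $2(p_*q_*)^m$ for even $k$ and $(p_*q_*)^m$ for odd $k$. The numbers $p_*$ and $\alpha_*$ are the constants $p_k^*$ and $\alpha_k^*$ of [5]. (Display (1.3) of [5] has a stray factor $2$ for odd $k$. Our value agrees with the explicit formulas following that display, with Table 1 there, and with [1].)

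### Previous results

Boyland, Hwang, Prasad, Singer and Velusamy [1] showed that $\alpha_*$ is the optimal ratio for sketching algorithms using $o(\sqrt n)$ space on $n$ variables. The case $k=2$, where $\alpha_*=4/9$, is due to Chou, Golovnev and Velusamy [2].

Feige and Jozeph [3] introduced oblivious algorithms for $k=2$ and obtained ratio $0.483$ by computer. Hwang, Singer and Velusamy [4] improved this to $0.4853$, also by computer.

For general $k$, Singer [5] showed that $\alpha_*$ is the best ratio of an oblivious algorithm that sees only the sign of the bias. He also observed that no oblivious algorithm exceeds $2^{1-k}$. His main theorem is the following.

> **Theorem** (Singer [5, Theorem 1.5]). For every $k\ge2$, some bias partition and rounding vector give ratio strictly greater than $\alpha_*$. In particular, there is $\epsilon^*>0$ such that for every $0<\epsilon\le\epsilon^*$ there is $0<\delta<1$ for which the partition $(\delta,1)$ and the vector $(p_*+\epsilon)$ do so.

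To my knowledge, his is the only previous proof covering all $k$. It has three parts:

1. It constructs a factor-revealing linear program and a sparse family of dual solutions [5, §3, §4.1].
2. It proves a "two-sided Bernoulli inequality", separately for even and odd $k$ [5, §4.3].
3. It solves systems of six strict inequalities, separately for $k=2$, even $k\ge4$ and odd $k$, and finishes with a limiting argument [5, §4.2, §4.4].

### What is new

The main contribution is a short, self-contained proof of the next theorem. It contains Singer's theorem in full, and it is slightly stronger because $\delta$ does not depend on $\epsilon$.

**Theorem 1.** *For every $k\ge2$ there are $0<\delta<1$ and $\epsilon^*>0$ such that, for every $0<\epsilon\le\epsilon^*$, the partition $(\delta,1)$ and the vector $(p_*+\epsilon)$ give ratio strictly greater than $\alpha_*$.*

Section 2 is the entire proof, and Section 3 compares it with Singer's. Section 4 gives an independent short proof of the first sentence of Singer's theorem, with an explicit improvement over $\alpha_*$ (Theorem 2).

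## 2. Proof of Theorem 1

Write $\rho=(1+\delta)/(1-\delta)$, so that choosing $\delta\in(0,1)$ is the same as choosing $\rho>1$. Call a literal $\ell$

- *good* if $w(\ell)>\rho\,w(\bar\ell)$, that is, if its bias exceeds $\delta$;
- *bad* if $\bar\ell$ is good;
- *neutral* otherwise.

A clause has *type* $(g,n,b)$ if it has $g$ good, $n$ neutral and $b$ bad literals. Since $g+n+b=k$, there are finitely many types. The algorithm with rounding vector $(p)$ satisfies a clause of this type with probability
$$P_p=p^{\,g}\,2^{-n}\,(1-p)^b.$$
Put $a=\alpha_*/k=p_*^{\,m}q_*^{\,k-m}/m$.

**Step 1: Bernoulli's inequality.** *Every type satisfies*
$$P_{p_*}\ \ge\ a\,(g+n/2),\qquad\text{with equality only if } n\le1\le g. \tag{1}$$

For $x>0$ and any integer $j$, Bernoulli's inequality says $(1+x)^j\ge1+jx$, with equality only for $j\in\{0,1\}$. Let $N$ be $g$ plus the number of heads in $n$ fair coin tosses. Since $(p_*+q_*)/2=1/2$ and $p_*/q_*=1+1/m$,
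$$P_{p_*}=\mathbb E\big[p_*^{\,N}q_*^{\,k-N}\big]=am\,\mathbb E\Big[\Big(1+\frac1m\Big)^{N-m}\Big]\ \ge\ a\,\mathbb E[N]=a\,(g+n/2).$$
Equality forces all the possible values $g,\dots,g+n$ of $N$ to lie in $\{m,m+1\}$. As $m\ge1$, this gives $n\le1\le g$.

**Step 2: choosing the parameters.** *There are $\rho>1$, $A>a$ and $\epsilon^*>0$ such that, for every $p\in(p_*,p_*+\epsilon^*]$ and every type,*
$$P_p\ >\ A\,(g/\rho+\rho n/2), \tag{2}$$
$$P_p+A\,(b+n/2)\ >\ \alpha_*. \tag{3}$$

Each type satisfies
$$P_{p_*}>a\,(g/\rho+\rho n/2) \tag{4}$$
for all $\rho>1$ close enough to $1$. If (1) is strict, this holds by continuity. If (1) is an equality, it holds because $g/\rho+\rho n/2$ has derivative $n/2-g<0$ at $\rho=1$.

Fix one $\rho$ that works for all types. The finitely many strict inequalities (4) survive replacing $a$ by a slightly larger $A$, which we also fix. They then survive replacing $p_*$ by any nearby $p$. This proves (2).

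For (3), note that (1) gives
$$P_{p_*}+a\,(b+n/2)\ \ge\ a\,(g+n+b)=\alpha_*.$$
If $b+n>0$, raising $a$ to $A$ makes this strict, and it stays strict for $p$ near $p_*$. If $b=n=0$, then $P_p=p^k$, and raising $p$ makes it strict. This proves (3).

**Step 3: double counting.** Fix $p\in(p_*,p_*+\epsilon^*]$. Let $\alpha>\alpha_*$ be the minimum of the left side of (3) over all types. It does not depend on the instance.

Take any instance and an optimal assignment. Let $T$ be the set of literals this assignment makes true, and $S$ the set of clauses it satisfies. Write $(g_C,n_C,b_C)$ for the type of $C$.

Clauses in $S$ contain only literals of $T$, and for $\ell\in T$ every clause containing $\bar\ell$ lies outside $S$. If $\ell$ is bad, then $\bar\ell$ is good and $w(\ell)\le w(\bar\ell)/\rho$. If $\ell$ is neutral, then so is $\bar\ell$, and $w(\ell)\le\rho\,w(\bar\ell)$. Summing over the bad literals of $T$, and separately over the neutral ones, gives
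$$\sum_{C\in S}w_Cb_C\le\frac1\rho\sum_{C\notin S}w_Cg_C,\qquad\quad \sum_{C\in S}w_Cn_C\le\rho\sum_{C\notin S}w_Cn_C. \tag{5}$$
Now apply (2), then (5), then the definition of $\alpha$:
$$\begin{aligned}
\mathrm{ALG}&\ \ge\ \sum_{C\in S}w_CP_p(C)+A\sum_{C\notin S}w_C\,(g_C/\rho+\rho n_C/2)\\
&\ \ge\ \sum_{C\in S}w_C\big(P_p(C)+A\,(b_C+n_C/2)\big)\ \ge\ \alpha\cdot\mathrm{OPT}.
\end{aligned}$$
So the ratio is at least $\alpha>\alpha_*$. $\qquad\blacksquare$

## 3. Comparison with the original proof

Two ideas come from [5]. One is to perturb the best sign-only algorithm and watch the tight constraints. The other is the shape of (2) and (3): after a change of variables, they are an instance of the sufficient condition in [5, §4.1]. Step 3 proves directly the case of weak duality behind that condition. Step 1 views the algorithm as choosing a majority assignment and then adding independent noise, a view that appears in [1].

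Two further observations remove the calculations.

**A neutral literal is a fair mixture of a good one and a bad one.** This turns the two-variable inequality of [5, §4.3] into an average of ordinary Bernoulli inequalities. Parity plays no role, because $p_*/q_*=1+1/m$ for every $k$.

**The threshold can be moved before the probability.** In [5], $\delta$ is of the same order as $\epsilon$, so the gain from $\delta$ must be weighed against the loss from $\epsilon$. This is what the systems of six inequalities do. Here the weights $A/\rho$ and $A\rho/2$ make every constraint strict while $p$ still equals $p_*$. The only possible exception is (3) for the all-good clause, which is helped by raising $p$. No rates have to be compared.

## 4. A second proof of the separation, with an explicit gap

This section is independent of Section 2. *Proportional rounding* is the oblivious algorithm with $f(x)=(1+x)/2$. It makes $\ell$ true with probability
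$$\pi_\ell=\frac{w(\ell)}{w(\ell)+w(\bar\ell)}.$$
The rule itself is not new; for $k=2$ it belongs to the family studied in [4]. I am not aware of an earlier determination of its ratio.

**Theorem 2.** *For every $k\ge2$, the ratio of proportional rounding is exactly*
$$\beta_k=\min_{1/2\le s\le1}\frac{s^{k+1}+(1-s)^{k+1}}{s},$$
*and*
$$\beta_k\ \ge\ 2^{1-k}\Big(1-\frac1{2k(k+1)}\Big)\ >\ 2^{1-k}\Big(1-\frac1{2k+5}\Big)\ \ge\ \alpha_*. \tag{6}$$
*Bias partitions and rounding vectors achieve ratios arbitrarily close to $\beta_k$.*

**Proof.** *The ratio.* Let $S$ be the set of clauses satisfied by an optimal assignment. Put
$$P_C=\prod_{\ell\in C}\pi_\ell,\qquad H_C=\sum_{\ell\in C}\frac1{\pi_\ell}.$$
Each literal $\ell$ that occurs contributes $w(\ell)/\pi_\ell=w(\ell)+w(\bar\ell)$ to $\sum_Cw_CH_C$. Summing $w(\ell)+w(\bar\ell)$ over one literal per variable gives $k$. Each variable has two literals, and at most one of them occurs in $S$. Hence
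$$\sum_Cw_CH_C\le2k,\qquad \sum_{C\in S}w_CH_C\le k. \tag{7}$$

For $u\ge0$, the $k+1$ numbers $P_C$ and $u^{k+1}/\pi_\ell$ ($\ell\in C$) have product $u^{k(k+1)}$. By the AM–GM inequality,
$$(k+1)\,u^k\ \le\ P_C+u^{k+1}H_C. \tag{8}$$

Let $s=\mathrm{OPT}$ and $t=1-s$, and suppose first that $s\ge\frac12$. Sum (8) with weights $w_C$, taking $u=s$ for $C\in S$ and $u=t$ otherwise. By (7),
$$\begin{aligned}
(k+1)(s^{k+1}+t^{k+1})&\le\mathrm{ALG}+(s^{k+1}-t^{k+1})\sum_{C\in S}w_CH_C+t^{k+1}\sum_Cw_CH_C\\
&\le\mathrm{ALG}+k\,(s^{k+1}+t^{k+1}).
\end{aligned}$$
Thus $\mathrm{ALG}\ge s^{k+1}+t^{k+1}\ge\beta_k\,\mathrm{OPT}$.

If $s<\frac12$, take $u=\frac12$ for every clause. This gives $\mathrm{ALG}\ge2^{-k}$, so $\mathrm{ALG}/\mathrm{OPT}\ge2^{1-k}\ge\beta_k$.

For tightness, give $x_1\wedge\dots\wedge x_k$ weight $s\ge\frac12$ and $\bar x_1\wedge\dots\wedge\bar x_k$ weight $1-s$. Then $\mathrm{OPT}=s$ and $\mathrm{ALG}=s^{k+1}+(1-s)^{k+1}$.

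*The inequalities (6).* Write $s=(1+x)/2$ with $0\le x\le1$, and let $K=\binom{k+1}2$. The binomial theorem and $Kx^2\ge x-\frac1{4K}$ give
$$\frac{s^{k+1}+(1-s)^{k+1}}s\ \ge\ 2^{1-k}\,\frac{1+Kx^2}{1+x}\ \ge\ 2^{1-k}\Big(1-\frac1{4K}\Big).$$
This is the first inequality. The second holds because $2k(k+1)>2k+5$ for $k\ge2$. The third follows from
$$\frac{2^{1-k}}{\alpha_*}=\Big(1+\frac1{4m(m+1)}\Big)^m\ \ge\ 1+\frac1{4(m+1)}\ \ge\ \frac{2k+5}{2k+4}.$$

*Step functions.* We discretize in the standard way (compare [3]), taking $t_i=i/L$ and $p_i=(1+t_i)/2$. Each literal's probability changes by at most $1/(2L)$, so $\mathrm{ALG}$ changes by at most $k/(2L)$. A uniformly random assignment shows that $\mathrm{OPT}\ge2^{-k}$. So the ratio changes by at most $k2^{k-1}/L$, which tends to $0$ as $L\to\infty$. $\qquad\blacksquare$

By (6), $\alpha_*$ falls short of the upper bound $2^{1-k}$ by a fraction at least $1/(2k+5)$, while proportional rounding falls short by at most $1/(2k(k+1))$. For $k=4$ and $k=5$, (6) gives ratios above $0.1218$ and $0.0614$. These exceed the values $0.1188$ and $0.0589$ found by computer in [5, Table 1]. For $k=2$ and $k=3$, the computer-assisted ratios of [4] and [5] remain larger than $\beta_k$.
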